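\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\UU}{\mathcal U}
\newcommand{\WW}{\mathcal W}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\epsilon}
\newcommand{\lx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Scattering on stratified media]{Scattering on stratified media: recovering short range perturbations of a layer from one frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a stratified medium without guided modes in dimension at least three, and perturbations which are confined to a layer and decay along it like $|x|^{-\rho}$, $\rho>1$. A generic such perturbation, and every exponentially decaying one, is shown to be determined among all of them by the scattering matrix at one frequency. In particular, no nonzero perturbation is invisible, although the linearized problem has an infinite dimensional kernel.
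\end{abstract}
\maketitle

\section{Introduction}

In this paper we take up the inverse scattering problem at one frequency for slowly decaying perturbations of a stratified medium. For perturbations confined to a layer, we prove that the scattering matrix generically determines the whole sound speed, and that no perturbation is invisible. Along the way we develop a weighted estimate for waves that do not radiate, and a method of passing from propagating to evanescent waves by conservation of energy.

Write $z=(x,y)\in\R^{n-1}\times\R$. A stratified medium is a sound speed $c_0(y)$ which equals $c_\pm$ for $\pm y$ large, with $c_+\le c_-$. In a perturbed medium $c$, waves of frequency $\lambda>0$ solve
$$(-\Delta-\lambda^2c^{-2})u=0.$$
We call $c$ a \emph{layer perturbation} of $c_0$ if $c=c_0$ for $|y|$ large and $|c-c_0|\le C\lx^{-\rho}$ for some $\rho>1$. No smoothness is required. We assume that $c_0$ has no guided mode at frequency $\lambda$. This holds at every frequency if $c_0\ge c_+$, and so for homogeneous, two-layer and monotone media.

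For $n\ge3$, exponentially decaying perturbations are known to be determined, among perturbations of the same kind, by the scattering matrix at one frequency. This is due to Novikov \cite{No} for a homogeneous background (see also \cite{ER,UV}), and to Isozaki \cite{Is}, Weder \cite{We1} and Guillot and Ralston \cite{GR} for stratified backgrounds. Christiansen and Joshi \cite{CJ} treated perturbations with an expansion in homogeneous terms at infinity. They recovered the expansion, and thus $c$ up to a rapidly decreasing function. For a homogeneous background the remaining function has been recovered when the two potentials agree outside a ball, or are finite sums of homogeneous terms there \cite{We2,WY}. In each of these full uniqueness theorems, the difference of the two media is assumed, or shown from its asymptotics, to decay exponentially.

There are two obstacles to going further. The Born approximation involves the Fourier transform of the perturbation only on a bounded set. The linearized problem therefore has an infinite dimensional kernel, even among Schwartz functions supported in a layer. Moreover, uniqueness can really fail. There are real potentials, transparent at one energy, which decay like $|z|^{-3/2}$ in $\R^3$ \cite{Ne,Sa} or are Schwartz in $\R^2$ \cite{GN}.

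Our first main result is

\begin{thm}\label{t:main}
Let $n\ge3$, and suppose $c_0$ has no guided mode at frequency $\lambda$. Let $c_1,c_2$ be layer perturbations of $c_0$, with $|c_1-c_0|\le Ce^{-|x|/C}$. If $c_1$ and $c_2$ have the same scattering matrix at frequency $\lambda$, then $c_1=c_2$. It suffices that the scattering matrices agree on waves incident from an arbitrarily small neighbourhood of the two vertical directions.
\end{thm}

Nothing beyond short range decay is asked of $c_2$ or of $c_1-c_2$. Taking $c_1=c_0$ gives

\begin{cor}
Under the same assumptions on $n$ and $c_0$, no layer perturbation $c\neq c_0$ has the same scattering matrix as $c_0$ at frequency $\lambda$.
\end{cor}

Our second main result removes exponential decay from both media. We describe $c$ by $V=\lambda^2(c_0^{-2}-c^{-2})$.

\begin{thm}\label{t:generic}
Let $n$, $c_0$, $\lambda$ be as in Theorem \ref{t:main}. Let $X$ be a Fr\'echet space of real functions, continuously included in $\lx^{-\rho}L^\infty(\R^{n-1}\times[-h,h])$ for some $\rho>1$ and $h>0$, in which the compactly supported functions are dense. There is a dense $G_\delta$ subset of $X$ such that, whenever $V$ lies in it, no other layer perturbation has the same scattering matrix as $c$ at frequency $\lambda$.
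\end{thm}

For example, $X$ may consist of the Schwartz functions supported in the layer, or of the bounded functions there which are $o(|x|^{-\rho})$. The competing medium need not belong to $X$. With $c_0$ constant, both theorems apply to Schr\"odinger operators at a fixed positive energy.

It is essential that $V$ be real. If $V$ is small and Schwartz, and its Fourier transform in $x$ is supported in $p_1\ge3\lambda/c_+$, then no term of the Born series radiates, so $V$ is invisible (compare \cite{LM}). The transparent potentials above show that confinement to a layer cannot simply be dropped. We do not treat guided modes, and we do not decide whether two arbitrary layer perturbations with the same scattering matrix must be equal.

The main idea is to give a narrow frequency band of incident waves a variable horizontal momentum $\kappa$, and to follow the forward amplitude as $\kappa$ grows. We alter the outgoing condition on those frequencies which are already known not to be excited. The forward amplitude then becomes holomorphic in $\kappa$ on one side of the real axis, and its imaginary part on the axis measures the energy radiated. Smallness for $\kappa$ near $0$ thus forces smallness of the radiation for larger $\kappa$. This enlarges the set of known frequencies, and the argument repeats.

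The altered resolvent is a relative of Faddeev's Green function \cite{Fa}. Grinevich and Novikov \cite{GN} used analyticity of the forward amplitude, together with the optical theorem, to rule out transparency on an interval of energies. Here the energy is fixed, and $\kappa$ takes its place.

Sections \ref{s:spec} and \ref{s:sm} treat the direct problem and the weighted estimate. The altered resolvent is constructed in Section \ref{s:mod}. In Section \ref{s:an} we show that the amplitudes of $c_2$, including the evanescent ones, are real analytic. Section \ref{s:inv} contains the proofs of Theorems \ref{t:main} and \ref{t:generic}.

\section{Assumptions and Notation}

Let $d=n-1\ge2$. Sound speeds are measurable, and bounded above and below by positive constants. Fix $\lambda>0$ and put $k_\pm=\lambda/c_\pm$, so that $k_+\ge k_->0$. Our Laplacian is $\Delta=\sum\partial_j^2$, opposite in sign to that of \cite{CJ}. Set
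$$L=-\partial_y^2-\lambda^2c_0^{-2},\qquad P_0=-\Delta_x+L .$$
Then $P_0+V=-\Delta-\lambda^2c^{-2}$. We always assume:

\smallskip\noindent
(H1) $L$ has no eigenvalues on $L^2(\R)$, so that its spectrum is $[-k_+^2,\infty)$.

\noindent
(H2) $V$ is real, vanishes for $|y|>h$, and satisfies $|V|\le C\lx^{-1-2\ep}$, where $0<\ep<1/2$.
\smallskip

We take $h$ so large that $c_0=c_\pm$ for $\pm y>h$. We never use the fact that $V$ comes from a sound speed.

Let $I=[-h,h]$, $\Sigma=\R^d\times I$ and $\HH_s=\lx^{-s}L^2(\Sigma)$, where $\lx=(1+|x|^2)^{1/2}$. Thus $V:\HH_{-\ep}\to\HH_1$ is bounded. We write $\langle u,v\rangle=\int u\bar v$ and $(u,v)=\int uv$. The unitary Fourier transform in $x$ is denoted $\hat u$, and $p^2=p\cdot p$ also for complex $p$. The constant $C$ may change from line to line.

A quantity depending on $R\ge1$ is \emph{negligible} if it is $O(e^{-R/C})$, uniformly in the other parameters present. We use the two-constants theorem, for functions with values in a Hilbert space. In particular, a uniformly bounded family of holomorphic functions on a plane domain which is negligible on an interval in the domain is negligible on compact subsets.

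\section{Spectral theory of the background}\label{s:spec}

For $\zeta\notin(-\infty,k_\pm^2]$ let $\omega_\pm(\zeta)=(k_\pm^2-\zeta)^{1/2}$, with positive imaginary part. On the cut we take the limit from $\Im\zeta<0$, so that $\omega_\pm\ge0$ there. Consider the boundary value problem
\begin{equation}\label{e:bvp}
(L+\zeta)w=f\ \text{ in }I,\qquad \pm w'(\pm h)=i\Lambda_\pm w(\pm h).
\end{equation}
The choice $\Lambda_\pm=\omega_\pm(\zeta)$ is the outgoing condition. If $(L+\zeta)E=0$, integration by parts gives
\begin{equation}\label{e:green}
\int_I fE\,dy=\sum_\pm w(\pm h)\big(\pm E'(\pm h)-i\Lambda_\pm E(\pm h)\big).
\end{equation}
For real $\zeta$ it also gives
\begin{equation}\label{e:energy}
\Im\int_I w\bar f\,dy=\sum_\pm\Re\Lambda_\pm\,|w(\pm h)|^2 .
\end{equation}

Let $\varphi$ solve $(L+\zeta)\varphi=0$ with $\varphi(-h)=1$ and $\varphi'(-h)=-i\Lambda_-$. Put $\WW=\varphi'(h)-i\Lambda_+\varphi(h)$. Suppose $\zeta$ and $\Lambda_\pm$ range over bounded sets. If $\WW\ne0$, then \eqref{e:bvp} has a unique solution, and $\|w\|_{H^2(I)}\le C|\WW|^{-1}\|f\|$. If $\tilde w$ solves \eqref{e:bvp} with $\tilde\Lambda_\pm$ in place of $\Lambda_\pm$, then $\tilde w-w$ solves the homogeneous equation, with boundary data $i(\tilde\Lambda_\pm-\Lambda_\pm)\tilde w(\pm h)$. Hence
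\begin{equation}\label{e:compare}
\|\tilde w-w\|_{H^2(I)}\le C|\WW|^{-1}\sum_\pm|\tilde\Lambda_\pm-\Lambda_\pm|\,|\tilde w(\pm h)| .
\end{equation}

\begin{lemma}\label{l:wr}
Let $\zeta$ and $\Lambda_\pm$ range over bounded sets.
\begin{enumerate}
\item If $\zeta$ is real, $\Lambda_+>0$ and $\Re\Lambda_-\ge0$, then $|\WW|\ge\Lambda_+/C$.
\item If $\Lambda_\pm=\omega_\pm(\zeta)$, and either $\Im\zeta\le0$ or $\Re\zeta>k_+^2$, then $|\WW|\ge|\omega_+(\zeta)|/C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case $\Im(\bar\varphi\varphi')$ is independent of $y$ and equals $-\Re\Lambda_-\le0$. So $\Im(\bar\varphi(h)\WW)\le-\Lambda_+|\varphi(h)|^2$. This gives $\Lambda_+|\varphi(h)|\le|\WW|$, and then $|\varphi'(h)|\le2|\WW|$. Since $|\varphi(h)|+|\varphi'(h)|\ge1/C$, the claim follows.

In the second case $\WW$ is continuous. It has no zero off $(-\infty,k_+^2]$, because such a zero would give an eigenfunction of $L$. By (1) it has none in $(-\infty,k_+^2)$. Near $k_+^2$ it is a holomorphic function of $\omega_+$, and (1) shows that a zero at $\omega_+=0$ must be simple.
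\end{proof}

For $\Re\zeta\ge k_+^2+1$, the outgoing solution is the restriction of $(L+\zeta)^{-1}f$. Its solution operator then has norm $O(|\zeta|^{-1})$ on $L^2(I)$, and is uniformly bounded into $H^2(I)$.

We define the outgoing resolvent $G$ as follows: $\widehat{G\psi}(p,\cdot)$ solves \eqref{e:bvp} with $\zeta=p^2$, $\Lambda_\pm=\omega_\pm(p^2)$ and $f=\hat\psi(p,\cdot)$. The symbol of $G$ can be unbounded only at $|p|=k_+$, where the next lemma controls it.

\begin{lemma}\label{l:shell}
Let $0<t\le k_+/2$. Let $m(p)$ be a family of operators on $L^2(I)$, supported in $||p|-k_+|\le t$, with $\|m(p)\|\le||p|-k_+|^{-1/2}$. Then $m(D_x):\HH_1\to\HH_{-\ep}$ has norm at most $Ct^\ep$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_r$ be the $L^2$ norm over $\{|p|=r\}\times I$. The trace theorem gives $\|\hat\psi\|_r\le C\|\psi\|_{\HH_1}$. By the Cauchy--Schwarz inequality,
$$|\langle m(D_x)\psi,f\rangle|\le Ct^\ep\|\psi\|_{\HH_1}\Big(\int_{|r-k_+|\le t}|r-k_+|^{-2\ep}\|\hat f\|_r^2\,dr\Big)^{1/2}.$$
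The last factor is at most $C\|f\|_{\HH_\ep}$, by Hardy's inequality in $H^\ep$, $\ep<1/2$.
\end{proof}

It follows that $G:\HH_1\to\HH_{-\ep}$ is bounded. It is the norm limit of its restrictions to the frequencies $|p|\le 1/t$, $||p|-k_+|\ge t$, as $t\to0$. These restrictions map into $H^1(\Sigma)$, so $G$ is compact. Also $(G\psi,\psi')=(\psi,G\psi')$.

Let $E_1(\zeta,y)$ and $E_2(\zeta,y)$ solve $(L+\zeta)E=0$ with Cauchy data $(1,0)$ and $(0,1)$ at $y=0$. They are entire in $\zeta$ and real for real $\zeta$. On $I$ they and their $y$-derivatives are $O(e^{C|\zeta|^{1/2}})$. The space $\UU\subset\HH_0$ of \emph{free waves} consists of the $v$ with
$$\hat v(p,y)=f_1(p)E_1(p^2,y)+f_2(p)E_2(p^2,y),$$
where the $f_j\in L^2$ have compact support. We write $v\in\UU(\beta)$ if the $f_j$ are supported in $|p|\le\beta$. For $\beta<k_-$, these are the superpositions of plane waves incident from above and below with horizontal momentum at most $\beta$.

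\section{Waves that do not radiate and the scattering matrix}\label{s:sm}

For $\psi\in\HH_1$ let $b_\pm(p)=\widehat{G\psi}(p,\pm h)$. We extend $G\psi$ to $\R^n$ by taking its Fourier transform to be $b_\pm(p)e^{i\omega_\pm(|y|-h)}$ for $\pm y>h$. The far field of this wave is
$$\RR\psi=\big(\omega_+^{1/2}b_+|_{|p|<k_+},\ \omega_-^{1/2}b_-|_{|p|<k_-}\big).$$
By \eqref{e:energy}, $\|\RR\psi\|^2=\Im\langle G\psi,\psi\rangle$, so $\RR$ is bounded on $\HH_1$.

\subsection{A weighted estimate}

The first lemma is a version of Agmon's division argument \cite{Ag}.

\begin{lemma}\label{l:L2}
If $\psi\in\HH_1$ and $\RR\psi=0$, then $w=G\psi\in H^2(\R^n)$ and $P_0w=\psi$.
\end{lemma}

\begin{proof}
It suffices to show that $\hat w\in L^2$. This is clear for $|p|\ge k_++1$. It is also clear for $|p|\le k_-/2$, where $b_\pm=0$.

For $k_-/2\le r\le k_++1$, the restriction of $\hat\psi$ to $|p|=r$ is H\"older continuous of order $1/2$ in $r$, with values in $L^2(\mathbb S^{d-1}\times I)$. The function $\varphi$ is also H\"older continuous of order $1/2$ in $r$. By \eqref{e:green}, $\WW b_+=\int\hat\psi\varphi\,dy$, and this vanishes for $r<k_+$. Its $L^2$ norm on $|p|=r$ is therefore at most $C|r-k_+|^{1/2}\le C|\omega_+|$.

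By Lemma \ref{l:wr}, $b_+$ is bounded in $L^2$ on these spheres. Solving the equation downward from $y=h$, we see that the same holds for $\hat w(\cdot,y)$, $y\in I$, and in particular for $b_-$. Finally, the region $\pm y>h$ contributes
$$\int_{k_\pm<|p|<k_++1}\frac{|b_\pm|^2}{2|\omega_\pm|}\,dp<\infty.\qedhere$$
\end{proof}

We prove the weighted estimate by the virial method of Froese and Herbst \cite{FH}. To preserve the gap in the spectrum of $w$ we use a band-limited weight, in the spirit of \cite{BM}.

Take a real even Schwartz function $\chi\ne0$ on $\R$ with spectrum in $[-\frac12,\frac12]$. Let $j(t)$ be the multiple of $\int_t^\infty s\chi(s)^2ds$ with $j(0)=1$. Then $j$ is even, Schwartz, positive, and strictly decreasing for $t\ge0$. By the Paley--Wiener theorem, $j(|x|)$ has spectrum in the unit ball of $\R^d$. For $0\le\gamma\le1\le R$ put
$$M(x)=\big(2-j(|x|/R)\big)^{\lfloor\gamma R\rfloor}.$$
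Then $1\le M\le2^{\gamma R}$, $M(0)=1$, and $M$ has spectrum in $|p|\le\gamma$. Let $\Psi=\log M$. We have $\nabla\Psi=g(x)x$ with $g\ge0$ a Schwartz function, and by scaling
\begin{equation}\label{e:psi}
|\nabla\Psi|+|\Delta\Psi|+\big|x\cdot\nabla|\nabla\Psi|^2\big|+|(x\cdot\nabla)^2g|\le C\gamma .
\end{equation}

\begin{prop}\label{p:weight}
There are $\gamma_0,C>0$ with the following property. If $\gamma\le\gamma_0$, $R\ge1$, $w\in H^2(\R^n)$ and $P_0w=\psi\in\HH_1$, then
$$\|Mw\|_{L^2(\R^n)}\le C\|\lx M\psi\|.$$
\end{prop}

\begin{proof}
Put $v=Mw$ and $A=x\cdot\nabla_x+d/2$. Then
\begin{equation}\label{e:conj}
M\psi=P_0v+(2\nabla\Psi\cdot\nabla_x+\Delta\Psi-|\nabla\Psi|^2)v,
\end{equation}
and $2\nabla\Psi\cdot\nabla_x+\Delta\Psi=2gA+x\cdot\nabla g$. Take the real part of the inner product with $Av$. Since $L$ commutes with $A$, this gives
$$\|\nabla_xv\|^2+2\int g|Av|^2-\frac12\int x\cdot\nabla\big(x\cdot\nabla g-|\nabla\Psi|^2\big)\,|v|^2=\Re\langle M\psi,Av\rangle .$$
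To justify the identity, replace $x$ in $A$ by a vector field cut off smoothly at distance $r$, symmetrize, and let $r\to\infty$. By \eqref{e:psi},
\begin{equation}\label{e:vir}
\|\nabla_xv\|^2\le C\gamma\|v\|^2+C\|\lx M\psi\|\,(\|\nabla_xv\|+\|v\|).
\end{equation}

It remains to control the low frequencies of $v$. For $|p|<k_-$, the function $\hat w(p,\cdot)$ is square integrable and solves an oscillatory equation in $|y|>h$, so it vanishes there. If $\gamma\le k_-/2$, the same is true of $\hat v(p,\cdot)$ for $|p|<k_-/2$. For such $p$ the Cauchy data of $\hat v(p,\cdot)$ at $y=h$ vanish, and Gronwall's inequality gives $\|\hat v(p,\cdot)\|\le C\|(L+p^2)\hat v(p,\cdot)\|$. The other frequencies are controlled by $\nabla_xv$. With \eqref{e:conj} and \eqref{e:psi} we obtain
$$\|v\|\le C\|\nabla_xv\|+C\|M\psi\|+C\gamma\|v\|.$$
For small $\gamma$, this and \eqref{e:vir} prove the proposition.
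\end{proof}

\begin{cor}\label{c:weight}
There are $r_0$ and $C$, depending on $V$, with the following property. If $\gamma\le\gamma_0$, $R\ge1$, $w\in H^2(\R^n)$ and $(P_0+V)w=f\in\HH_1$, then
$$\|Mw\|_{L^2(\R^n)}\le C\|\lx Mf\|+C\|w\|_{L^2(\Sigma\cap\{|x|\le r_0\})}.$$
If $f=0$, then $w=0$.
\end{cor}

\begin{proof}
Apply the proposition with $\psi=f-Vw$. Since $\lx V\to0$, the part of $Vw$ in $|x|>r_0$ can be absorbed for large $r_0$. On $|x|\le r_0$ we have $M\le C$.

If $f=0$, take $\gamma=\gamma_0$ and let $R$ vary. The norm of $w$ on $|x|\ge R$ is $O(e^{-R/C})$, so $\hat w$ is real analytic in $p$. It vanishes for $y>h$, $|p|<k_+$, and hence $w=0$ for $y>h$. By unique continuation for $-\Delta$ plus a bounded potential \cite[\S17.2]{Ho}, $w=0$.
\end{proof}

\subsection{The scattering matrix}

Suppose $\psi\in\HH_1$ and $\psi+VG\psi=0$. Since $V$ is real, $\Im\langle G\psi,\psi\rangle=0$. Lemma \ref{l:L2} and Corollary \ref{c:weight} then give $G\psi=0$, so $\psi=0$. By the Fredholm alternative we may define
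$$T=(1+VG)^{-1}V:\HH_{-\ep}\to\HH_1 .$$
An incident wave $v$ produces the total wave $u=v-GTv$, and $Tv=Vu$. If $\tilde u$ is produced by $\tilde v$, then
$$(Tv,\tilde v)=(Vu,\tilde u)+(Vu,GV\tilde u).$$
Hence $(Tv,\tilde v)=(v,T\tilde v)$.

Up to normalizations depending only on $c_0$, the scattering matrix of $c$ minus that of $c_0$ is the map $v\mapsto\RR Tv$ on propagating incident waves. We use only the following part of it.

\begin{defin}
Two perturbations $V_1,V_2$ are \emph{indistinguishable} if, for some $\beta\in(0,k_-)$, we have $\RR T_1v=\RR T_2v$ for all $v\in\UU(\beta)$.
\end{defin}

This condition does not change when $h$ is increased.

\section{The altered resolvent}\label{s:mod}

We write $p=\xi+\kappa$ and regard $\kappa$ as a parameter. For real $\kappa$ let $G(\kappa)=e^{-i\kappa\cdot x}Ge^{i\kappa\cdot x}$. For $\sigma>0$ put $\ell_\pm=\ell_\pm(\sigma)=(k_\pm^2+\sigma^2)^{1/2}$ and
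$$\Lambda_\pm(\xi,\kappa)=\begin{cases}1,&|\xi|<\ell_\pm,\\ \omega_\pm((\xi+\kappa)^2),&|\xi|\ge\ell_\pm .\end{cases}$$
Define $G_\sigma(\kappa)\psi$ by requiring that its Fourier transform at $\xi$ solve \eqref{e:bvp} with these $\Lambda_\pm$, with $\zeta=(\xi+\kappa)^2$, and with $f=\hat\psi(\xi,\cdot)$. Thus the outgoing condition is replaced by an absorbing one on a ball which moves with $\kappa$. By the \emph{traces} of a function we mean the values of its Fourier transform at $y=\pm h$.

\begin{lemma}\label{l:hol}
\begin{enumerate}
\item For real $\kappa$, the operator $G_\sigma(\kappa):\HH_1\to\HH_{-\ep}$ is compact and norm continuous in $\kappa$, and $1+VG_\sigma(\kappa)$ is invertible on $\HH_1$.
\item Both $G_\sigma(\kappa)$ and $(1+VG_\sigma(\kappa))^{-1}$ are holomorphic in $\kappa$ near the real ball $|\kappa|<\ell_+-k_+$. There $|\WW|$ is bounded below, locally uniformly in $(\xi,\kappa)$.
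\item Let $0<\sigma_0<\sigma$ and let $e$ be a real unit vector. For $\delta>0$ set
$$D=\{|s|<\delta\}\cup\{0<\Re s<\sigma_0,\ 0<\Im s<\delta\}.$$
Let $\kappa=\kappa_0+se$, with $\kappa_0$ real and $|\kappa_0|\le\delta$. If $\delta$ is small, then $G_\sigma(\kappa)$ and $(1+VG_\sigma(\kappa))^{-1}$ are holomorphic in $s\in D$, continuous on $\overline D$, and uniformly bounded. Moreover, $|\Lambda_+|\le C|\WW|$ for bounded $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|\xi|<\ell_+$ use Lemma \ref{l:wr}(1). For $|\xi|\ge\ell_+$ the symbol is that of $G(\kappa)$. A thin shell about $|\xi+\kappa|=k_+$ contributes little, by Lemma \ref{l:shell}. Off the shell the symbol is continuous in $\kappa$, uniformly in $\xi$. This gives continuity, and compactness follows as for $G$.

If $\psi+VG_\sigma(\kappa)\psi=0$, then $\Im\langle G_\sigma(\kappa)\psi,\psi\rangle=0$. By \eqref{e:energy}, the traces of $G_\sigma(\kappa)\psi$ vanish wherever $\Re\Lambda_\pm>0$, and in particular for $|\xi|<\ell_\pm$. So the outgoing condition holds for almost every $\xi$. Hence $\psi+VG(\kappa)\psi=0$, and $\psi=0$.

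(2) Here $|\xi|\ge\ell_\pm$ implies $|\xi+\kappa|>k_\pm$, because $\ell_+-k_+\le\ell_--k_-$. So $\zeta$ stays away from the relevant cuts, and the claims follow from (1) and Lemma \ref{l:wr}.

(3) Let $p=\xi+\Re\kappa$ and $\eta=\Im s$, so that
$$\zeta=|p|^2-\eta^2+2i\eta\,p\cdot e.$$
Suppose $|\xi|\ge\ell_\pm$. If $|p|>k_\pm+\delta$, then $\Re\zeta>k_\pm^2+2k_\pm\delta$. If $|p|\le k_\pm+\delta$, expanding $|p-\Re\kappa|^2\ge k_\pm^2+\sigma^2$ gives
$$-2(\Re s)\,p\cdot e\ge\sigma^2-\sigma_0^2-C\delta .$$
For small $\delta$ this forces $\Re s>\delta$, hence $\eta\ge0$, and it also forces $p\cdot e\le-1/C$. Therefore
$$\Im\zeta\le-\eta/C,\qquad |\zeta-k_\pm^2|\ge\big(\eta+||p|-k_\pm|\big)/C .$$
In both cases $\Lambda_\pm$ is holomorphic in $D$ and continuous on $\overline D$.

For $|\xi|\ge\ell_+$, Lemma \ref{l:wr}(2) gives $|\Lambda_+|\le C|\WW|$. It also bounds the symbol by $C||p|-k_+|^{-1/2}$ near $|p|=k_+$. For $|\xi|<\ell_+$, $|\WW|$ is bounded below when $s$ is real, and so on $\overline D$ after decreasing $\delta$. Continuity of $G_\sigma$ follows as in (1). On compact subsets of $D$ the symbol is bounded and holomorphic. Finally, invertibility for real $\kappa$ persists on $\overline D$ if $\delta$ is small.
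\end{proof}

\section{Analyticity of the amplitudes}\label{s:an}

In this section $V=V_2$ is indistinguishable from a perturbation $V_1$ with $|V_1|\le Ce^{-|x|/C}$, and $T=T_2$. We probe $V$ with Gaussian beams that cross the layer far from the origin.

Let $E$ be $E_1$ or $E_2$, let $R\ge1$, and let $a\in\R^d$ with $\frac12\le|a|\le\frac32$. Define $u_\kappa$ by
$$\hat u_\kappa(\xi,y)=E((\xi+\kappa)^2,y)\,e^{-R|\xi|^2/2-iRa\cdot\xi}.$$
All estimates below are uniform in $a$ and $E$. The function $u_\kappa\in\HH_0$ is entire in $\kappa$, and bounded uniformly in $R$ for bounded $\kappa$. Shifting the contour in $\xi$ gives
$$\|e^{\eta\cdot(x-Ra)}u_\kappa\|\le Ce^{R|\eta|^2/2},\qquad|\eta|\le1.$$
Hence $u_\kappa$ is negligible in $L^2$ on $|x-Ra|\ge R/4$, and in particular where $|x|\le R/4$ or $|x|\ge2R$.

Put
$$\psi_\sigma(\kappa)=(1+VG_\sigma(\kappa))^{-1}Vu_\kappa ,$$
and let $b_\sigma^\pm(\xi,\kappa)$ be the traces of $G_\sigma(\kappa)\psi_\sigma(\kappa)$.

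\begin{defin}
We say that $Q(\sigma)$ holds if, for both signs, $b^\pm_\sigma(\cdot,\kappa)$ is negligible in $L^2(|\xi|<\ell_\pm(\sigma))$, uniformly for real $\kappa$ in some neighbourhood of $0$.
\end{defin}

\begin{lemma}\label{l:transfer}
For real $\kappa$ near $0$, let $\tilde G$ be $G(\kappa)$, or $G_\tau(\kappa)$ with $\tau<\sigma$. Suppose there are $\psi\in\HH_1$, depending on $\kappa$, $R$, $a$ and $E$, such that
\begin{enumerate}
\item $\psi+V\tilde G\psi-Vu_\kappa$ is negligible in $\HH_1$;
\item the traces of $\tilde G\psi$ are negligible in $L^2(|\xi|<\ell_\pm(\sigma))$.
\end{enumerate}
Then $Q(\sigma)$ holds.
\end{lemma}

\begin{proof}
The boundary conditions of $\tilde G$ and $G_\sigma(\kappa)$ at $y=\pm h$ differ only for $|\xi|<\ell_\pm(\sigma)$. There the latter has $\Lambda_+=1$. By \eqref{e:compare} and Lemma \ref{l:wr}(1), $(\tilde G-G_\sigma(\kappa))\psi$ is negligible in $L^2(\R^d;H^2(I))$. So both hypotheses hold with $G_\sigma(\kappa)$ in place of $\tilde G$. By Lemma \ref{l:hol}(1), $\psi-\psi_\sigma(\kappa)$ is negligible in $\HH_1$, and the claim follows.
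\end{proof}

\subsection{Crossing the grazing directions}

\begin{prop}\label{p:start}
$Q(\sigma)$ holds for some $\sigma>0$.
\end{prop}

\begin{proof}
Let $\beta$ be as in the definition of indistinguishability, and let $|\kappa|\le\beta/2$. Cutting off the spectrum of $e^{i\kappa\cdot x}u_\kappa$ gives $U\in\UU(\beta)$, which differs from it negligibly in $\HH_0$. The decay of $V_1$ makes $V_1U$, and hence $T_1U$, negligible in $\HH_1$.

Set $\psi=(T-T_1)U$ and $w=G\psi$. Then $\psi$ is bounded in $\HH_1$, and $\RR\psi=0$. By Lemma \ref{l:L2}, $w\in H^2(\R^n)$, and Proposition \ref{p:weight} with $\gamma=0$ gives $\|w\|\le C$. Also
\begin{equation}\label{e:rel}
(P_0+V)w=\psi+VG\psi=VU-T_1U-VGT_1U .
\end{equation}
The last two terms are negligible in $\HH_1$.

Write $M_r$ for the value of $M$ on $|x|=rR$. Since $U$ is negligible on $|x|\ge2R$, Corollary \ref{c:weight} gives
$$\|Mw\|\le CM_2+C2^{\gamma R}e^{-R/C}.$$
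Fix $\gamma>0$ so small that the second term is bounded. As $j$ is strictly decreasing, $M_2/M_3$ is negligible. Therefore $w$ is negligible in $L^2$ on $|x|\ge3R$.

Let $w_\pm$ be the restriction of $w$ to $|x|\le3R$, $h\le\pm y\le h+1$. Since $\hat w$ vanishes for $|p|<k_\pm$, $\pm y\ge h$, the function $\hat w_\pm$ is negligible in $L^2$ on $|p|<k_\pm$. Consider
$$t\mapsto\hat w_\pm((1+t)p,y),$$
with values in $L^2(|p|<k_\pm,\ h\le\pm y\le h+1)$. It is entire, has norm at most $CR^{d/2}e^{3Rk_+|t|}$, and is negligible for $-\frac12\le t\le0$.

Apply the two-constants theorem in the disc $|t|<\frac12$, slit along this interval. The harmonic measure of the slit tends to $1$ as $t\downarrow0$. So the function is negligible at some fixed $t_0>0$. From the explicit form of $\hat w$ for $|y|\ge h$, the traces of $w$ are negligible in $L^2(|p|<(1+t_0)k_\pm)$.

Choose $\sigma$ with $\ell_\pm(\sigma)<(1+t_0)k_\pm$. In view of \eqref{e:rel}, Lemma \ref{l:transfer} applies to $e^{-i\kappa\cdot x}\psi$ and $\tilde G=G(\kappa)$ for small $\kappa$.
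\end{proof}

\subsection{Continuation by conservation of energy}

The next proposition is the central step of the proof.

\begin{prop}\label{p:step}
If $Q(\sigma)$ holds and $\sigma^2<\sigma_1^2<\sigma^2+2k_-\sigma$, then $Q(\sigma_1)$ holds.
\end{prop}

\begin{proof}
We have $\ell_\pm(\sigma_1)<k_\pm+\sigma$. By Lemma \ref{l:transfer} and compactness, it suffices to prove the following. For either sign and each $\xi_0$ with $|\xi_0|<k_\pm+\sigma$, the function $b_\sigma^\pm(\cdot,\kappa_0)$ is negligible in $L^2$ near $\xi_0$, uniformly for real $\kappa_0$ near $0$.

Choose a unit vector $e$ and $0<s_0<\sigma_0<\sigma$ with $|\xi_0+s_0e|<k_\pm$. Take $D$ and $\kappa=\kappa_0+se$ as in Lemma \ref{l:hol}(3). We take $\delta$ so small that
\begin{itemize}
\item $2\delta<s_0<\sigma_0-\delta$ and $|\xi_0+s_0e|<k_\pm-4\delta$;
\item $2\delta<\ell_+-k_+$, and $Q(\sigma)$ applies for $|\kappa|\le2\delta$.
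\end{itemize}
The forward amplitude
$$\Phi(s)=\langle\psi_\sigma(\kappa),u_{\bar\kappa}\rangle$$
is holomorphic in $D$, continuous on $\overline D$, and uniformly bounded.

For real $s$ with $|s|\le\delta$, formula \eqref{e:green} gives
$$\Phi(s)=\sum_\pm\int b_\sigma^\pm(\xi,\kappa)\,\big(\pm E'-i\Lambda_\pm E\big)\big|_{y=\pm h}\;e^{-R|\xi|^2/2+iRa\cdot\xi}\,d\xi .$$
The part $|\xi|<\ell_\pm$ is negligible by $Q(\sigma)$. The rest is negligible because of the Gaussian, since $b^\pm_\sigma$ is bounded in $L^2$ by Lemma \ref{l:hol}(2). Hence $\Phi$ is negligible on compact subsets of $D$.

Now let $s\in\overline D$ be any real point. Put $\psi=\psi_\sigma(\kappa)$ and $u=u_\kappa-G_\sigma(\kappa)\psi$, so that $\psi=Vu$. Then
$$\Phi(s)=\langle Vu,u\rangle+\langle\psi,G_\sigma(\kappa)\psi\rangle.$$
The first term is real, because $V$ is. By \eqref{e:energy},
\begin{equation}\label{e:optical}
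-\Im\Phi(s)=\sum_\pm\int\Re\Lambda_\pm(\xi,\kappa)\,|b_\sigma^\pm(\xi,\kappa)|^2\,d\xi\ \ge\ 0 .
\end{equation}

This sign lets us carry the smallness of $\Phi$ to the boundary of $D$. Consider the rectangle $|\Re s-s_0|\le\delta$, $0\le\Im s\le\delta/2$. On its upper side $|\Phi|\le Ce^{-4\mu R}$ for some $\mu>0$. Integrate
$$\Phi(s)\exp\big(-4\mu R(s-s_0)^2/\delta^2\big)$$
around the rectangle. The exponential has modulus at most $e^{\mu R}$ on the upper side, and at most $e^{-3\mu R}$ on the vertical sides. So the integral over the real side is $O(e^{-3\mu R})$. On the real side the exponential is positive, and it is at least $e^{-\mu R}$ for $|s-s_0|\le\delta/2$. Taking imaginary parts and using \eqref{e:optical}, we find
\begin{equation}\label{e:loss}
0\le\int_{|s-s_0|\le\delta/2}-\Im\Phi(s)\,ds\le Ce^{-2\mu R}.
\end{equation}

Let $O=\{|\xi-\xi_0|<\delta\}$ and
$$B(s)=\Lambda_+(\cdot,\kappa)\,b^\pm_\sigma(\cdot,\kappa)\in L^2(O).$$
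Since $|\Lambda_+|\le C|\WW|$, this function is uniformly bounded. It is holomorphic in $D$, and continuous on $\overline D$ by dominated convergence.

For $\xi\in O$ and real $s$ with $|s-s_0|\le\delta/2$, we have $|\xi+\kappa|<k_\pm-\delta$. Hence $\Re\Lambda_\pm\ge1/C$ there. By \eqref{e:optical}, \eqref{e:loss} and Chebyshev's inequality, $B$ is negligible on a subset of this interval of measure at least $\delta/2$. Such a subset of $\partial D$ has harmonic measure at least $1/C$ at the interior point $s=0$. So $B(0)$ is negligible. At $s=0$ we have $|\Lambda_+|\ge1/C$, because $|\kappa_0|\le\delta<\ell_+-k_+$. This proves the claim.
\end{proof}

Starting from Proposition \ref{p:start} and iterating with $\sigma_1^2=\sigma^2+k_-\sigma$, we see that $Q(\sigma)$ holds for arbitrarily large $\sigma$.

\subsection{Return to the outgoing resolvent}

We use the FBI criterion for analyticity \cite[\S9.6]{Ho}. It states that a compactly supported distribution $F$ is real analytic near $\kappa_0$ if
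$$\int F(p)\,e^{-R|p-\kappa|^2/2-iRa\cdot p}\,dp$$
is negligible, uniformly for $\kappa$ near $\kappa_0$ and $\frac12\le|a|\le\frac32$.

\begin{prop}\label{p:analytic}
For every $v\in\UU$ and $E\in\{E_1,E_2\}$, the function
$$F_v(p)=\int_I\widehat{Tv}(-p,y)\,E(p^2,y)\,dy$$
is real analytic on $\R^d$.
\end{prop}

\begin{proof}
Let $v\in\UU(K)$ and let $\kappa$ be real with $|\kappa|\le K$. Choose $\sigma$ such that $Q(\sigma)$ holds and $\ell_+-k_+>2K$. Apply Lemma \ref{l:hol}(2) and the two-constants theorem along the lines $\kappa=se$. This shows that $b_\sigma^\pm(\cdot,\kappa)$ is negligible in $L^2(|\xi|<\ell_\pm)$, uniformly for $|\kappa|\le K$. Let $\psi=\psi_\sigma(\kappa)$. Since $\ell_->2K$, formula \eqref{e:green} shows that $(e^{i\kappa\cdot x}\psi,v)$ is negligible.

Next we estimate $(G(\kappa)-G_\sigma(\kappa))\psi$ in $\HH_{-\ep}$. The shell $||\xi+\kappa|-k_+|\le t$ contributes $O(t^\ep)$, by Lemma \ref{l:shell}. The remaining frequencies contribute $O(t^{-1/2}e^{-R/C})$, by \eqref{e:compare} and Lemma \ref{l:wr}(2). With $t=e^{-R/C}$, both contributions are negligible. Hence
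$$\psi-e^{-i\kappa\cdot x}T(e^{i\kappa\cdot x}u_\kappa)=(1+VG(\kappa))^{-1}V\big(G(\kappa)-G_\sigma(\kappa)\big)\psi$$
is negligible in $\HH_1$. By the symmetry of $T$, so is the number
$$(Tv,e^{i\kappa\cdot x}u_\kappa)=\int F_v(p)\,e^{-R|p-\kappa|^2/2-iRa\cdot(p-\kappa)}\,dp .$$
As $e^{-C|p|}F_v\in L^2$, cutting off $F_v$ to $|p|\le K+1$ changes this integral negligibly. The FBI criterion now applies, and $K$ is arbitrarily large.
\end{proof}

\section{The Inverse Problem}\label{s:inv}

Theorem \ref{t:main} is contained in the following statement.

\begin{thm}\label{t:V}
Assume (H1). Let $V_1,V_2$ satisfy (H2), with $|V_1|\le Ce^{-|x|/C}$. If $V_1$ and $V_2$ are indistinguishable, then $V_1=V_2$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{e:all}
(T_1u,v)=(T_2u,v)\qquad\text{for all }u,v\in\UU .
\end{equation}
Proposition \ref{p:analytic} applies to both $T_2$ and $T_1$. So for $v\in\UU$ the difference of the two functions $F_v$ is real analytic. If $v\in\UU(\beta)$, the difference vanishes for $|p|<k_-$, by \eqref{e:green} and $\RR(T_1-T_2)v=0$. It therefore vanishes everywhere. By symmetry, \eqref{e:all} holds whenever one of $u,v$ lies in $\UU(\beta)$. For general $v\in\UU$, the difference then vanishes for $|p|<\beta$, and so again everywhere. This proves \eqref{e:all}.

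Let $W=V_1-V_2$, and let $u_j\in\HH_0$ solve $(P_0+V_j)u_j=0$ in the interior of $\Sigma$. Put $v_j=u_j+GV_ju_j$, so that $T_jv_j=V_ju_j$. For almost every $p$ we have $(L+p^2)\hat v_j(p,\cdot)=0$. Restricting $v_j$ to the frequencies $|p|\le1/t$, $||p|-k_+|\ge t$ therefore gives free waves. These converge to $v_j$ in $\HH_{-\ep}$ as $t\to0$, by Lemma \ref{l:shell}. Thus \eqref{e:all} gives $(V_1u_1,v_2)=(v_1,V_2u_2)$. By the symmetry of $G$, this says that
\begin{equation}\label{e:orth}
\int_\Sigma Wu_1u_2=0 .
\end{equation}

We insert exponentially growing solutions, following Sylvester and Uhlmann \cite{SU}. For $\tau>0$, a fundamental solution of $-\partial_y^2+p^2$ is
$$N_\tau(p,y)=\begin{cases}e^{-|p||y|}/(2|p|),&|p|\ge\tau,\\ -1_{\{y>0\}}\sinh(|p|y)/|p|,&|p|<\tau .\end{cases}$$
It satisfies $|e^{-\tau y}N_\tau|\le1/(2\tau)$. So $-\Delta$ has a right inverse on $\Sigma$ which, after conjugation by $e^{\tau y}$, has norm at most $h/\tau$ on $\HH_0$. By reflection the same holds with $e^{-\tau y}$.

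Fix $\theta\in\mathbb S^{d-1}$ and $f_1,f_2\in C_c^\infty(\R^d)$. Define
$$\hat\alpha_1=f_1(p-\tau\theta)e^{(|p|-\tau)y},\qquad\hat\alpha_2=f_2(p+\tau\theta)e^{-(|p|-\tau)y}.$$
The $\alpha_j$ are bounded in $\HH_0$, and $e^{\tau y}\alpha_1$ and $e^{-\tau y}\alpha_2$ are harmonic. Since $V_j-\lambda^2c_0^{-2}$ is bounded, for large $\tau$ a Neumann series gives solutions
$$u_1=e^{\tau y}(\alpha_1+r_1),\qquad u_2=e^{-\tau y}(\alpha_2+r_2),\qquad\|r_j\|_{\HH_0}=O(1/\tau).$$
As $\tau\to\inf\!\!\phantom{.}\!\!\!\!\!\!\!\!\!\phantom{f}\infty$, the functions $e^{-i\tau\theta\cdot x}\alpha_1$ and $e^{i\tau\theta\cdot x}\alpha_2$ converge in $\HH_0$. Their limits have Fourier transforms $f_j(\xi)e^{y\theta\cdot\xi}$.

Let $W_y$ be the tempered distribution $\hat W(-\cdot,y)$. Passing to the limit in \eqref{e:orth} gives
\begin{equation}\label{e:lim}
\int_I W_y\big[\chi(\xi)e^{y\theta\cdot\xi}\big]\,dy=0
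\end{equation}
for $\chi=f_1*f_2$. By density this holds for all $\chi\in C_c^\infty(\R^d)$.

Since $d\ge2$, the image of surface measure under $\theta\mapsto\theta\cdot\xi$ has a density $\varrho(t,\xi)$ which is smooth and positive for $|t|<|\xi|$. Take $\chi_0\in C_c^\infty(\R^d\setminus0)$, and take $m\in C_c^\infty(\R)$ supported sufficiently near $0$. Use \eqref{e:lim} with
$$\chi(\xi)=\chi_0(\xi)\,m(\theta\cdot\xi)/\varrho(\theta\cdot\xi,\xi),$$
and integrate in $\theta$. The result is
$$\int m(t)\int_IW_y[\chi_0]\,e^{ty}\,dy\,dt=0 .$$
The inner integral is entire in $t$, so it vanishes identically. Hence $W_y[\chi_0]=0$ for almost every $y$. Letting $\chi_0$ run through a countable dense set, we see that $W_y$ is supported at the origin for almost every $y$. So $W(\cdot,y)$ is a polynomial. It tends to zero at infinity, and therefore $W=0$.
\end{proof}

For the generic result we need a continuity property of the data.

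\begin{lemma}\label{l:weak}
Let $V_j$ satisfy (H2) with common $h$, $\ep$ and $C$, and let $V_j\to V$ weak-$*$ in $L^\infty$. Then $T_jv\to Tv$ weakly in $\HH_1$ for every $v\in\UU$.
\end{lemma}

\begin{proof}
Put $\psi_j=T_jv=V_j(v-G\psi_j)$. Suppose a subsequence converges weakly to $\psi$. Since $G$ is compact, $G\psi_j\to G\psi$ in $\HH_{-\ep}$ along it. So $\psi=V(v-G\psi)$, that is, $\psi=Tv$.

It remains to see that $\psi_j$ is bounded. Otherwise, along a subsequence, $\|\psi_j\|\to\infty$ and $\psi_j/\|\psi_j\|$ has a weak limit $\psi$. As above $\psi+VG\psi=0$, so $\psi=0$. Then $G\psi_j/\|\psi_j\|\to0$ in norm. The equation for $\psi_j$ now gives $\psi_j/\|\psi_j\|\to0$ in norm, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
Choose a dense sequence $\phi_i$ in $L^1(\R^n)$, and put
$$\operatorname{dist}(V,V')=\sum_i2^{-i}\min\Big(1,\Big|\int(V-V')\phi_i\Big|\Big).$$
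For each integer $m\ge2$, let $B_m$ be the set of $V\in X$ for which there is a real $V'$ such that
\begin{itemize}
\item $V'=0$ for $|y|>m$, and $|V'|\le m\lx^{-1-1/m}$;
\item $\RR Tv=\RR T'v$ for all $v\in\UU(k_-/m)$;
\item $\operatorname{dist}(V,V')\ge1/m$.
\end{itemize}
The first condition defines a weak-$*$ compact metrizable set. Lemma \ref{l:weak} therefore shows that $B_m$ is closed in $X$. By Theorem \ref{t:V}, $B_m$ contains no compactly supported function, so it is nowhere dense. By Baire's theorem, the complement of $\bigcup_mB_m$ is a dense $G_\delta$. Any $V\in X$ which is indistinguishable from a different layer perturbation lies in some $B_m$. This proves the theorem.
\end{proof}

\end{document}
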